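\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Heights and a Nearly Cubic Bound for Cyclic Resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-th \emph{cyclic resultant} of a polynomial $f$ over a field of
characteristic zero is $r_n=\Res(f,x^n-1)$. Hillar and Levine showed that
$2^{d+1}$ of these numbers determine a generic monic polynomial of degree
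$d$, and that $2\cdot3^{d/2}$ suffice in the generic reciprocal case. We
replace both bounds by $O(d^{3+\varepsilon})$ and remove the genericity:
if two polynomials of degree at most $d$ have the same first
$O(d^{3+\varepsilon})$ cyclic resultants, and these are nonzero, then all
their cyclic resultants agree. We also show that the conjecture of
Sturmfels and Zworski, that $d/2+1$ resultants determine a monic
reciprocal polynomial, is true generically but false in general, where at
least $(1-o(1))d$ are needed. The main step is a bound for the heights of
algebraic numbers $\lambda_j$ such that the $1-\lambda_j^n$ satisfy the
same multiplicative relation for many consecutive $n$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic zero.
The \emph{cyclic resultants} of
$f(x)=a\prod_{i=1}^d(x-\lambda_i)\in K[x]$ are the numbers
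\[
 r_n(f)=\Res(f,x^n-1)=a^n\prod_{i=1}^d(\lambda_i^n-1),\qquad n\ge1.
\]

These numbers are often easier to observe than $f$ itself. When they are
nonzero, their absolute values count the periodic points of a toral
endomorphism with characteristic polynomial $f$. They also give the orders
of the first homology groups of the cyclic branched covers of a knot with
Alexander polynomial $f$. In the second case $f$ is \emph{reciprocal},
meaning that $x^df(1/x)=f(x)$. Fried \cite{fried} proved that a real
reciprocal polynomial can be recovered from its whole sequence of cyclic
resultants if none of them vanishes, and Hillar \cite{hillar} described
all pairs of polynomials sharing such a sequence.

The question is how much of the sequence is needed. Hillar and Levine
\cite[Theorem 1.1]{HL} proved that the first $2^{d+1}$ terms determine a
generic monic polynomial of degree $d$, and that the first $2\cdot3^{d/2}$
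determine a generic monic reciprocal polynomial of even degree $d$. Linear
bounds are known for Weil polynomials over large finite fields, by work of
Kedlaya \cite{kedlaya} and of Chidambaram and Keller \cite{CK}. They rely
on integrality and on the location of the roots. For the general problem,
the bounds quoted in \cite{CK} are still those of \cite{HL}. Our main
result is the following.

\begin{theorem}\label{main}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with the
following property. Let $d\ge1$, let $f,g\in K[x]$ have degree at most
$d$, and suppose that
\[
 r_n(f)=r_n(g)\ne0\qquad\text{for }1\le n\le C_\varepsilon d^{3+\varepsilon}.
\]
Then $r_n(f)=r_n(g)$ for all $n$. Moreover, $f=g$ in each of these cases:
\begin{enumerate}
\item $f$ and $g$ are reciprocal;
\item $f$ and $g$ are monic of degree $d$, and no nonempty subfamily of
the roots of $f$ has product $1$.
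\end{enumerate}
\end{theorem}

The two cases include all the polynomials called generic in \cite{HL}. For
real polynomials one may work with $|r_n|$ instead, by applying the theorem
to $f^2$ and $g^2$. The nonvanishing hypothesis cannot be dropped: without
it, exponentially many resultants can agree while later ones differ
(Example~\ref{zeros}).

For reciprocal polynomials a much smaller bound has been proposed.

\begin{conjecture}[Sturmfels and Zworski]\label{SZ}
For even $d$, the numbers $r_1,\dots,r_{d/2+1}$ determine a monic
reciprocal polynomial of degree $d$.
\end{conjecture}

The conjecture is recorded in this form in \cite{HL}, and for generic
polynomials in \cite{CK,kedlaya}. We settle both versions.

\begin{theorem}\label{recip}
Let $d\ge2$ be even.
\begin{enumerate}
\item Outside a proper Zariski closed set, a monic reciprocal $f\in K[x]$
of degree $d$ is determined, among all such polynomials, by its first
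$d/2+1$ cyclic resultants.
\item If $p\le d-3$ is an odd prime, there are distinct monic reciprocal
$f,g\in\C[x]$ of degree $d$, vanishing at no root of unity, whose first
$p-1$ cyclic resultants agree.
\end{enumerate}
\end{theorem}

By the prime number theorem, the least number of resultants that works in
Theorem~\ref{main} therefore lies between $(1-o(1))d$ and $d^{3+o(1)}$.
We expect it to be linear in $d$, but we have not been able to prove this.

Theorem~\ref{main} comes from a general result on multiplicative relations.

\begin{theorem}\label{relation}
Let $(\lambda_j)$ be a finite nonempty family in $K^*$ with
$\lambda_i\ne\lambda_j^{\pm1}$ for $i\ne j$, containing no root of unity
of order at most $N$. Let $m_j$ be nonzero integers, and put
$D=\sum|m_j|$. If there is $a\in K^*$ such that
\begin{equation}\label{rel}
 \prod_j(1-\lambda_j^n)^{m_j}=\pm a^n\qquad\text{for }1\le n\le N,
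\end{equation}
then $N=O_\varepsilon(D^{3+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

\begin{example}
For a prime $p$, the identity
$\prod_{\omega^p=1}(1-(\omega z)^n)=1-z^{pn}$ holds for $n<p$ but not for
$n=p$. This is a relation \eqref{rel} with $N=D-2$.
\end{example}

To prove Theorem~\ref{relation} we may take the $\lambda_j$ algebraic. At
a place where one of them is close to a root of unity, \eqref{rel} forces
another to be close to a root of unity of the same order. We show that
there are not enough such coincidences unless the heights of the
$\lambda_j$ are very small. Small heights are then excluded by
equidistribution.

Section~2 contains the equidistribution estimates, and counts the
coincidences for a multiplicatively dependent pair. Section~3 bounds them
for an independent pair. The two counts are combined in Section~4 to prove
Theorem~\ref{relation}. Theorems~\ref{main} and~\ref{recip} are proved in
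Section~5, and Section~6 gives two examples.

\section{Heights and Roots of Unity}

In Sections 2--4, $N$ is a large integer, $\ell=\log N$ and $R=N^6$. The
constants in $O$ and $\ll$ are absolute unless a subscript says otherwise.
We write $X\lesssim Y$, or $X=\Ot(Y)$, if $|X|\ll_\nu N^\nu Y$ for every
$\nu>0$. The symbols $\mu,\varphi,\tau$ denote the M\"obius, Euler and
divisor functions, and $x^+=\max(x,0)$.

All algebraic numbers are nonzero and lie in a sufficiently large Galois
number field $L$. For a place $v$ of $L$, let $|\cdot|_v$ extend the usual
real or $p$-adic absolute value, and give $v$ the measure
$[L_v:\Q_v]/[L:\Q]$. We write $\int$ for the integral over all places and
$\int_\infty$ for the integral over the infinite places, which have total
measure $1$. Enlarging $L$ does not change these integrals. The Weil height
is $h(z)=\int\log^+|z|_v=\frac12\int\bigl|\log|z|_v\bigr|$. Put
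\[
 \delta_v(z)=\frac{|1-z|_v}{\max(1,|z|_v)},\qquad w_v(z)=-\log\delta_v(z).
\]
Then $w_v(1/z)=w_v(z)$, and $w_v\ge0$ at finite places. Also
\begin{equation}\label{basic}
 \int w_v(z)=h(z)\quad(z\ne1),\qquad
 w_v(z^n)=\sum_{\zeta^n=1}w_v(z/\zeta).
\end{equation}
We have $\delta_v(zz')\le\delta_v(z)+\delta_v(z')$, with the maximum in
place of the sum if $v$ is finite. Indeed, by symmetry we may assume
$|zz'|_v\le1$ and $|z|_v\le1$, and then we use $1-zz'=(1-z)+z(1-z')$.

Let $\theta_v=\log R$ if $v$ is infinite, $\theta_v=(\log p)/(p-1)$ if $v$
lies over a prime $p\le R$, and $\theta_v=0$ otherwise. Thus
$\int\theta_v\ll\ell$. Set
\[
 U_v=\{z:w_v(z)>\theta_v\},\qquad e_v(z)=(w_v(z)-\theta_v)^+.
\]

\begin{lemma}\label{facts}
Let $v$ be a place.
\begin{enumerate}
\item The only root of unity of order at most $R$ in $U_v$ is $1$. For
each $z$, at most one root of unity $\zeta$ of order at most $N$ has
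$z/\zeta\in U_v$.
\item If $x\in U_v$ and $a$ is an integer with $0<|a|\le N^2$, then
$w_v(x^a)-w_v(x)$ equals $-\log|a|_v$ for finite $v$, and is $O(\ell)$ for
infinite $v$.
\item If $v$ is infinite, $n\le N$ and $z^n\ne1$, then
$w_v(z^n)=\sum_{\zeta^n=1}e_v(z/\zeta)+O(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A root of unity of order $m\ge2$ has $\delta_v\ge4/m$ at infinite
places. Over $p$ it has $w_v\le(\log p)/(p-1)$, and $w_v=0$ unless $m$ is
a power of $p$. Both claims follow, the second by the triangle inequality.

(2) We may assume $a>0$ and $|x|_v\le1$. Over $p\le R$, use that the
$p$-adic logarithm is an isometry on $U_v$. Over $p>R$, the sum
$1+x+\dots+x^{a-1}$ is congruent to $a$, hence a unit. At an infinite place
its modulus lies between $a/2$ and $a$.

(3) If $\zeta^n=1$, then $\delta_v(z^n)\le n\delta_v(z/\zeta)$. Conversely,
assume $|z|\le1$ and choose $\zeta$ with $z/\zeta=\rho\exp(i\phi)$,
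$|\phi|\le\pi/n$. Then $1-\rho\le1-\rho^n\le\delta_v(z^n)$ and
$|1-\exp(i\phi)|\le|1-\exp(in\phi)|\le2\delta_v(z^n)$. So
$\delta_v(z/\zeta)\le3\delta_v(z^n)$. Now use (1).
\end{proof}

If the root of unity in (1) exists, we call it $\zeta_v(z)$ and put
$E_v(z)=e_v(z/\zeta_v(z))$. Otherwise we put $E_v(z)=0$.

The rest of $w_v$ is controlled by a positive definite kernel, a form of
the regularized energy of Favre and Rivera-Letelier \cite{FRL}. At an
infinite place, regard $z$ as a complex number and let $\tilde z$ be
whichever of $z^{\pm1}$ lies in the closed unit disc. For $Q\ge2$ and
$q=1-1/Q$, put
\[
 w_v^Q(z)=-\log|1-q\tilde z|=\sum_{k\ge1}\frac{q^k}{k}\re\tilde z^{\,k}.
\]
Since $\max(1/Q,q\delta_v(z))\le|1-q\tilde z|\le\delta_v(z)+1/Q$, for
$z\ne1$ we have
\begin{equation}\label{smooth}
 -\frac2Q\le w_v(z)-w_v^Q(z)-(w_v(z)-\log Q)^+
 \le\min\Bigl(1,\frac1{Q\delta_v(z)}\Bigr).
\end{equation}
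Let $\kappa_v=w_v^R$ at infinite places and $\kappa_v=\min(w_v,\theta_v)$
at finite places. Each $\kappa_v$ is a positive definite function on $L^*$.
In the first case, this holds because
$\re\tilde z^{\,k}=\exp(-k|\log|z||)\cos(k\arg z)$ is a product of positive
definite functions. In the second, $\kappa_v$ is the integral over
$0<t<\theta_v$ of the indicator function of the subgroup $\{w_v>t\}$.

Hence $\kappa=\int\kappa_v$ defines a positive semidefinite form
$\langle[z],[z']\rangle=\kappa(z/z')$ on formal real combinations of
elements of $L^*$. The function $\kappa$ is Galois invariant, and
\eqref{basic} and \eqref{smooth} give
\begin{equation}\label{kappa}
 \kappa(1)\ll\ell,\qquad \kappa(z)\le h(z)+2/R\quad(z\ne1).
\end{equation}
We use one outside result on heights, Dobrowolski's theorem \cite{dob}: an
algebraic number $\gamma$ of degree $n$ which is not a root of unity has
$h(\gamma)\gg n^{-1}(\log3n)^{-3}$.

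\begin{lemma}\label{mass}
Suppose that $\gamma$ is not a root of unity of order at most $N$.
\begin{enumerate}
\item If $Z$ is a Galois stable set of roots of unity of order at most
$N$, then
\[
 \sum_{\zeta\in Z}\int e_v(\gamma/\zeta)
 =|Z|\,h(\gamma)+\Ot\bigl(N\sqrt{h(\gamma)}+1\bigr).
\]
In particular, $\int E_v(\gamma)\lesssim N^2h(\gamma)+1$.
\item Let $\mathcal B(\gamma)$ be the set of finite places $v$ such that
$E_v(\gamma)>0$ and $\zeta_v(\gamma)^p$ has order at most $N/p$, where $p$
is the prime below $v$. Its measure is $\Ot(N\sqrt{h(\gamma)}+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ is a root of unity of order at most $N^5$, then
$E_v(\gamma)=0$ everywhere by Lemma~\ref{facts}(1), and both claims are
trivial. Otherwise let $n$ be the degree of $\gamma$, and let $\mathbf g$
be the average of $[\gamma']$ over its conjugates $\gamma'$. Either
$n\ge N^2$, or Dobrowolski's theorem applies and gives
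$1/n\ll\ell^3h(\gamma)$. So \eqref{kappa} yields
\begin{equation}\label{orbit}
 \|\mathbf g\|^2\le\kappa(1)/n+2h(\gamma)+2/R\lesssim h(\gamma)+N^{-2}.
\end{equation}

(1) Put $\mathbf z=\sum_{\zeta\in Z}[\zeta]$. As $|Z|\le N^2$,
\eqref{kappa} gives $\|\mathbf z\|^2\ll N^2\ell$. By Galois invariance and
the Cauchy--Schwarz inequality,
\[
 \sum_{\zeta\in Z}\kappa(\gamma/\zeta)=\langle\mathbf g,\mathbf z\rangle
 \lesssim N\sqrt{h(\gamma)}+1.
\]
At finite places $w_v=\kappa_v+e_v$. At an infinite place at most one
$\zeta\in Z$ has $\delta_v(\gamma/\zeta)<N^{-2}$, so
$\sum_{\zeta\in Z}(w_v-\kappa_v-e_v)(\gamma/\zeta)=O(1)$ by
\eqref{smooth}. Now apply \eqref{basic}.

(2) For $p\le N$, let $\pi_p$ be the measure of the part of
$\mathcal B(\gamma)$ over $p$, and fix a place $v$ over $p$. The conjugates
$\gamma'$ with $v\in\mathcal B(\gamma')$ form a proportion $\pi_p$ of all
conjugates. The value of $\zeta_v(\gamma')^p$ sorts them into at most
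$(N/p)^2$ classes, and two conjugates in one class have
$\kappa_v(\gamma'/\gamma'')=\theta_v$. Since $\kappa_v\ge0$, the places
over $p$ contribute at least $\theta_v\pi_p^2p^2/N^2$ to
$\|\mathbf g\|^2$. No place contributes negatively, so
$\sum p\pi_p^2\ll N^2\|\mathbf g\|^2$. The claim follows from
\eqref{orbit} and
$(\sum\pi_p)^2\le(\sum p\pi_p^2)(\sum_{p\le N}1/p)$.
\end{proof}

We now define the coincidences mentioned in the introduction. For an
integer $J\ge1$, let
\[
 P_{J,v}(\alpha,\beta)=\max_{(\zeta,\zeta')}
 \min\bigl(Je_v(\alpha/\zeta),\,e_v(\beta/\zeta')\bigr),
 \qquad P_J=\int P_{J,v},
\]
where $(\zeta,\zeta')$ runs over the pairs of roots of unity with
$\lcm(\ord\zeta,\ord\zeta')\le N$.

Suppose that neither $\alpha$ nor $\beta$ is a root of unity. If they are
multiplicatively independent, put $\partial(\alpha,\beta)=\infty$.
Otherwise the integer solutions of $\alpha^a\beta^b=1$ are the multiples
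of a single pair $(a,b)$ with $ab\ne0$, and we put
$\partial(\alpha,\beta)=|ab|$. If also $|a|,|b|\le N^2$, we say that
$\beta$ is \emph{near} $\alpha$. In every other case, and also when $\beta$
is a root of unity, we say that $\beta$ is \emph{far} from $\alpha$.

\begin{lemma}\label{near}
Let $\beta$ be near $\alpha$.
\begin{enumerate}
\item There are numbers $\sigma_v\ge0$ with $\int\sigma_v\ll\ell$ such
that $|E_v(\alpha)-E_v(\beta)|\le\sigma_v$ whenever
$P_{1,v}(\alpha,\beta)>0$.
\item We have
\[
 P_1(\alpha,\beta)=\frac{3N^2}{\pi^2}
 \sqrt{\frac{h(\alpha)h(\beta)}{\partial(\alpha,\beta)}}
 +\Ot\Bigl(N\sqrt{h(\alpha)h(\beta)}+N\sqrt{h(\alpha)}+1\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a,b)$ be as above.

(1) Write $\alpha=\zeta x$ and $\beta=\zeta'x'$ with $x,x'\in U_v$. The
root of unity $\zeta^a\zeta'^b=x^{-a}x'^{-b}$ has order at most $N$. It
lies in $U_v$ if $v$ is finite, and has $\delta_v\le2N^2/R$ if $v$ is
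infinite. So it equals $1$. Hence $w_v(x^a)=w_v(x'^b)$, and
Lemma~\ref{facts}(2) applies.

(2) Write $(a,b)=t(a',b')$ with $t=\gcd(a,b)$. Then
$\xi=\alpha^{a'}\beta^{b'}$ is a root of unity of order exactly $t$. Choose
integers $|x|,|y|\le N^2$ with $xb'-ya'=1$, and put
$\gamma=\alpha^x\beta^y$. Then $\alpha=\gamma^{b'}\xi^{-y}$ and
$\beta=\gamma^{-a'}\xi^{x}$, so
\[
 h(\gamma)\le\min(h(\alpha),h(\beta)),\qquad
 h(\gamma)/t=\sqrt{h(\alpha)h(\beta)/\partial(\alpha,\beta)}.
\]
This unimodular change of coordinates permutes the pairs $(\zeta,\zeta')$
in the definition of $P_{1,v}$. By the triangle inequality,
$P_{1,v}(\alpha,\beta)-P_{1,v}(\gamma,\xi)$ is zero at finite places and
$O(\ell)$ at infinite ones. By Lemma~\ref{facts}(1),
$P_{1,v}(\gamma,\xi)=\sum_{\zeta\in Z}e_v(\gamma/\zeta)$, where
$Z=\{\zeta:\ord\zeta^t\le N/t\}$. Finally
\[
 |Z|=t\sum_{m\le N/t}\varphi(m)=\frac{3N^2}{\pi^2t}+O(N\ell),
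\]
and Lemma~\ref{mass}(1) gives the result.
\end{proof}

The last lemma of this section deals with small heights. Its first step is
the averaging over powers used by Blanksby and Montgomery \cite{BM}. Let
$2\le T\le N$ be an integer, and let $\mathbb E$ denote the average over
$n=n_1+n_2$, with $n_1,n_2$ independent and uniform in $\{1,\dots,T\}$.

\begin{lemma}\label{corr}
Let $\beta,\gamma$ have height at most $H\le1/(4T)$, and suppose that
$\beta^n\ne1$ for $1\le n\le2T^2$. Then
\[
 \mathbb E\int_\infty2w_v(\beta^n)\cos(n\arg\gamma)
 =\sum_{\substack{0<|k|\le T^2\\ \beta^k=\gamma}}\frac1{|k|}
 +O\Bigl(\sqrt{TH}+\frac{\ell^2}T\Bigr).
\]
\end{lemma}

\begin{proof}
We first show that every algebraic $z\ne1$ satisfies
\begin{equation}\label{fejer}
 \Bigl|\mathbb E\int_\infty\cos(n\arg z)\Bigr|
 \le\int_\infty\Bigl|\frac1T\sum_{n=1}^T\exp(in\arg z)\Bigr|^2
 \ll Th(z)+\frac\ell T.
\end{equation}
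The first inequality is clear. If $z$ is a root of unity of order $t<T$,
the middle term is at most
\[
 \frac1{\varphi(t)T^2}\sum_{b=1}^{t-1}\frac1{\sin^2(\pi b/t)}
 \ll\frac{t^2}{\varphi(t)T^2}\ll\frac\ell T.
\]
Otherwise $z,\dots,z^T$ are distinct, and \eqref{kappa} gives
$\|T^{-1}\sum_{n\le T}[z^n]\|^2\ll Th(z)+\ell/T$. By positive definiteness
this bound persists if we keep only the infinite places and only the term
$k=1$ of $w_v^R$. Replacing each $\re\tilde z^{\,m}$, $0\le m<T$, by
$\cos(m\arg z)$ changes the integral by $O(Th(z))$. This proves
\eqref{fejer}.

Now let $Q=\min(T,(TH)^{-1/2})$ and $q=1-1/Q$, and put
$\psi_v(z)=\sum_{k\ge1}q^k\cos(k\arg z)/k$. For $n\le2T$ we have
$\int_\infty|w_v^Q-\psi_v|(\beta^n)\ll QTH$. By \eqref{smooth},
$|w_v-w_v^Q|\le w_v-w_v^Q+4/Q$, and by \eqref{basic},
$\int_\infty w_v(\beta^n)\le nH$. Apply \eqref{fejer} to $z=\beta^k$,
noting that the terms with $\beta^k=1$ are positive. We get
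$-\mathbb E\int_\infty\psi_v(\beta^n)\le O(QTH+\ell^2/T)$. Together these
bounds give
\[
 \mathbb E\int_\infty|w_v-\psi_v|(\beta^n)
 \ll QTH+\frac1Q+\frac{\ell^2}T\ll\sqrt{TH}+\frac{\ell^2}T.
\]
So we may replace $w_v$ by $\psi_v$. In the expansion
\[
 2\psi_v(\beta^n)\cos(n\arg\gamma)
 =\sum_{k\ne0}\frac{q^{|k|}}{|k|}\cos\bigl(n\arg(\beta^k/\gamma)\bigr),
\]
the terms with $\beta^k\ne\gamma$ contribute $O(QTH+\ell^2/T)$ by
\eqref{fejer}. The other terms with $|k|>T^2$ contribute $O(1/T)$. At most
one term remains, and it equals $1/|k|+O(1/Q)$.
\end{proof}

\section{A Determinant Estimate}

For $J=1$, the next proposition is an adelic form of a pigeonhole bound of
Matthews \cite{matthews}, which concerns the primes modulo which two given
numbers generate a small group. It is related to the bounds for
$\gcd(a^n-1,b^n-1)$ in \cite{BCZ}. We need the dependence on $J$, which
improves on the trivial inequality $P_J\le JP_1$.

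\begin{proposition}\label{far}
Let $1\le J\le N/3$. Suppose that $\alpha$ is not a root of unity, and that
$\beta$ is far from $\alpha$ and is not a root of unity of order at most
$N$. Then
\[
 P_J(\alpha,\beta)\lesssim N^{3/2}\sqrt{Jh(\alpha)h(\beta)}+J.
\]
\end{proposition}

The proof uses an interpolation determinant in the manner of Laurent
\cite{laurent}. Its nonvanishing comes from a zero estimate of a standard
type (compare \cite{philippon}), which we prove directly.

\begin{lemma}\label{zero}
Let $1\le J\le N/3$, and let $A\le3JN$ and $B\le3N$ be positive integers
with $AB\le9JN$. Suppose that $\alpha,\beta$ are not roots of unity and
that $\beta$ is far from $\alpha$. Then the matrix
$(a^i\alpha^{ak}\beta^{bk})$, with rows indexed by $0\le i<J$,
$0\le k<80N$ and columns by $0\le a<A$, $0\le b<B$, has rank $AB$.
\end{lemma}

\begin{proof}
Put $M=40N$. If the rank is smaller, there is a nonzero
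$F\in\overline\Q[x,y]$ with $\deg_xF<A$ and $\deg_yF<B$ such that
$F(x,\beta^k)$ vanishes to order at least $J$ at $\alpha^k$ for
$0\le k<2M$. We may assume that neither $x$ nor $y$ divides $F$. Let $G$ be
the greatest common divisor of the polynomials
$F_t=F(\alpha^tx,\beta^ty)$, $0\le t<M$.

Suppose that an irreducible factor $H$ of $G$ involves $y$. Its translates
$H(\alpha^{-t}x,\beta^{-t}y)$, $0\le t<M$, all divide $F$. Since $M\ge B$,
they are periodic up to scalars, with least period $u<M$. The first $u$ of
them are pairwise coprime, so $u\deg_xH<A$ and $u\deg_yH<B$. Comparing two
monomials of $H$ now gives a nontrivial relation $\alpha^a\beta^b=1$ with
$|a|<A$ and $|b|<B$. This is impossible, because $\beta$ is far from
$\alpha$.

So $G\in\overline\Q[x]$. If $(x-c)^m$ divides $G$, then the $M$ coprime
polynomials $(x-c\alpha^t)^m$ divide $F$, whence $m<A/M\le J/2$. It follows
that every $F_t/G$ lies in each of the pairwise comaximal ideals
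\[
 \bigl((x-\alpha^k)^{\lceil J/2\rceil},\ y-\beta^k\bigr),\qquad 0\le k<M.
\]
The polynomial $F_0/G$ is coprime to a general linear combination of the
$F_t/G$. B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$ then gives
$20JN=MJ/2\le2AB\le18JN$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{far}]
By Lemma~\ref{mass}(1),
\[
 P_J(\alpha,\beta)\lesssim N^2\min(Jh(\alpha),h(\beta))+J.
\]
This suffices unless $J/N<h(\beta)/h(\alpha)<JN$. In that range, put
\[
 A=\bigl\lceil2\sqrt{JNh(\beta)/h(\alpha)}\,\bigr\rceil,\qquad
 B=\bigl\lceil2\sqrt{JNh(\alpha)/h(\beta)}\,\bigr\rceil.
\]
Then $AB\ge4JN$, and Lemma~\ref{zero} provides a nonzero minor $\Delta$ of
size $AB$. We claim that at every place
\begin{equation}\label{det}
 \frac{\log|\Delta|_v}{AB}\le-\frac12P_{J,v}(\alpha,\beta)
 +80N\bigl(A\log^+|\alpha|_v+B\log^+|\beta|_v\bigr)+O(J\ell),
\end{equation}
where the last term is present only for infinite $v$. The proposition
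follows on integrating \eqref{det}, by the product formula.

Write $P=P_{J,v}(\alpha,\beta)$. If $P=0$, then \eqref{det} follows by
expanding $\Delta$. If $P>0$, then $\alpha=\zeta x$ and $\beta=\zeta'x'$,
where $\zeta^n=\zeta'^n=1$ for some $n\le N$ and
\[
 \delta_v(x)\le\exp(-\theta_v-P/J),\qquad
 \delta_v(x')\le\exp(-\theta_v-P).
\]
We approximate the entry $a^i\alpha^{ak}\beta^{bk}$ by
\[
 (\zeta^a\zeta'^b)^k\,a^i\sum_{m<J}\binom am(x^k-1)^m.
\]
At a finite place the approximation is integral, and the error is at most
$\exp(-P)$. At an infinite place we have $A|x^k-1|\le\frac12\exp(-P/J)$ and
$|x'^{bk}-1|\le\exp(-P)$. So there the approximation is $O(A^J)$ and the
error is $O(A^J\exp(-P))$.

As functions of $(a,b)$, the approximate rows lie in the span of the
functions $(\zeta^a\zeta'^b)^ka^i$ with $0\le k<n$ and $0\le i<2J$. This
span has dimension at most $2JN\le AB/2$. Write each row of $\Delta$ as
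approximation plus error, and expand by multilinearity. Every nonzero term
has at least $AB/2$ error rows, which gives \eqref{det}.
\end{proof}

\section{Multiplicative Relations}

The main terms in Lemma~\ref{near} will occur with signs, so we need to
know that they cannot cancel too much.

\begin{lemma}\label{invert}
Let $\lambda_1,\dots,\lambda_s$ be algebraic numbers, not roots of unity,
with $\lambda_i\ne\lambda_j^{\pm1}$ for $i\ne j$ and $s\le N^{1/3}$. For
real $c_1,\dots,c_s$, put
\[
 y(\alpha)=\sum_jc_j\,\partial(\alpha,\lambda_j)^{-1/2},\qquad
 Y=\sup_\alpha|y(\alpha)|,
\]
where $\alpha$ runs over all algebraic numbers other than roots of unity.
Then $\sum_j|c_j|\lesssim sY$.
\end{lemma}

\begin{proof}
We first describe $\partial$. The numbers having a nonzero power in a given
infinite cyclic subgroup of $\overline\Q^*$ form a group isomorphic to
$\Q^2/(0\times\Z)$. Its infinite cyclic subgroups $\langle\alpha\rangle$
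correspond to the lattices $\Lambda_\alpha\subset\Q^2$ that meet
$0\times\Q$ in $0\times\Z$. Each homothety class of lattices has exactly
one such member. The homothety classes form the restricted product, over
all primes $p$, of the vertex sets of the Bruhat--Tits trees
\cite{conway,serre}. The quotients of $\Lambda_\alpha$ and $\Lambda_\beta$
by their intersection are cyclic, and $\partial(\alpha,\beta)$ is the
product of their orders. By elementary divisors,
\[
 \partial(\alpha,\beta)=\prod_pp^{\,d_p(\alpha,\beta)},
\]
where $d_p$ is the distance in the $p$-th tree. We identify $\alpha$ with
$\alpha^{-1}$, so that $\log\partial$ is a metric, possibly infinite.

Fix a point $o$ of such a product. Write $\beta\preceq\gamma$ if, in every
tree, $\beta$ lies on the path from $o$ to $\gamma$. The points
$\beta\preceq\gamma$ correspond to the divisors $k=\partial(\beta,\gamma)$
of $\partial(o,\gamma)$. Denote them by $\gamma_k$, and put
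\[
 t(\gamma)=\sum_{\lambda_j\succeq\gamma}
 c_j\,\partial(\gamma,\lambda_j)^{-1/2}.
\]
In the $p$-th tree, let $x'$ be the neighbour of $x\ne o$ in the direction
of $o$. Then $p^{-d_p(x,z)/2}-p^{-1/2}p^{-d_p(x',z)/2}$ equals
$(1-1/p)p^{-d_p(x,z)/2}$ if $x$ lies on the path from $o$ to $z$, and
vanishes otherwise. Multiplying over $p$, we obtain
\begin{equation}\label{tree}
 \sum_{k\mid\partial(o,\gamma)}\frac{\mu(k)}{\sqrt k}\,y(\gamma_k)
 =t(\gamma)\prod_{p\mid\partial(o,\gamma)}\Bigl(1-\frac1p\Bigr).
\end{equation}
In particular, $|t(\gamma)|\le\tau(\partial(o,\gamma))^2Y$.

This is useful only if $\partial(o,\gamma)$ is at most a fixed power of
$N$, so we localize. Let $B(o,\rho)$ be the set of $j$ with
$\partial(o,\lambda_j)\le\rho$, and fix $\nu>0$. For each $j$ there is a
radius $\rho=N^{3\cdot4^i}$, with $0\le i\le1/\nu$, such that
$|B(\lambda_j,\rho^4)|\le N^\nu|B(\lambda_j,\rho)|$. From these balls
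$B(\lambda_j,\rho)$, choose a maximal disjoint family greedily, in order of
decreasing radius. For the chosen pairs $(o,\rho)$, the balls $B(o,\rho^2)$
cover $\{1,\dots,s\}$, and
\begin{equation}\label{cover}
 \sum|B(o,\rho^4)|\le N^\nu s.
\end{equation}

Fix a chosen pair, and let $S=\sum_j|c_j|$. Let $\tau^*$ be the maximum of
$\tau$ on $[1,\rho^4]$, so that $\tau^*\ll_\nu N^\nu$. Define $t'$ like
$t$, but summing only over $j\in B(o,\rho^4)$. Then $t'$ is supported on at
most $\tau^*|B(o,\rho^4)|$ points. If $\partial(o,\gamma)\le\rho^3$, then
\eqref{tree} gives $|t'(\gamma)|\le(\tau^*)^2Y+\rho^{-1/2}S$. For
$j\in B(o,\rho^2)$, we have
\[
 \sum_{\substack{\gamma\succeq\lambda_j\\ \partial(\lambda_j,\gamma)\le\rho}}
 \frac{\mu(\partial(\lambda_j,\gamma))}
 {\sqrt{\partial(\lambda_j,\gamma)}}\,t'(\gamma)
 =c_j+O(\rho^{-1/3}S).
\]
Indeed, if $i\in B(o,\rho^4)$ and $\lambda_i\succeq\lambda_j$, the
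coefficient of $c_i$ on the left is
$m^{-1/2}\sum_{k\mid m,\,k\le\rho}\mu(k)$, where
$m=\partial(\lambda_j,\lambda_i)$. This is $1$ for $m=1$, zero for
$1<m\le\rho$, and $O(m^{-1/3})$ always.

Each $\gamma$ occurs in these sums for at most $\tau^*$ values of $j$.
Since $\rho\ge N^3$, we conclude that
\[
 \sum_{j\in B(o,\rho^2)}|c_j|\ll(\tau^*)^4\,|B(o,\rho^4)|\,(Y+S/N).
\]
By \eqref{cover}, $S\lesssim s(Y+S/N)$. The last term can be absorbed on
the left, because $s\le N^{1/3}$ and $N$ is large.
\end{proof}

We turn to Theorem~\ref{relation}. Fix $\eta>0$, and suppose that its
hypotheses hold with
\begin{equation}\label{range}
 D^3\le N^{1-\eta}.
\end{equation}
It is enough to reach a contradiction when $N$ is large in terms of $\eta$.

Consider the $\Q$-algebra generated by $a^{\pm1}$, the $\lambda_j^{\pm1}$,
and the inverses of the $\lambda_i-\lambda_j^{\pm1}$ ($i\ne j$) and of the
$1-\lambda_j^n$ ($n\le N$). By the Nullstellensatz it has a homomorphism to
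$\overline\Q$, and this preserves the hypotheses. So we may assume that $a$
and the $\lambda_j$ are algebraic. Taking absolute values in \eqref{rel},
we find real numbers $A_v$ such that
\begin{equation}\label{logrel}
 \sum_jm_jw_v(\lambda_j^n)=nA_v,\qquad 1\le n\le N.
\end{equation}
Let $I_{n,v}$ be the set of $j$ such that $E_v(\lambda_j)>0$ and
$\zeta_v(\lambda_j)$ has order $n$. Put
\[
 \rho_{n,v}=\Bigl|\sum_{j\in I_{n,v}}m_jE_v(\lambda_j)\Bigr|.
\]

\begin{lemma}\label{local}
If $v$ is infinite, then $A_v\ll D\ell/N$ and $\rho_{n,v}\lesssim D$. If
$v$ lies over a prime $p$, then $\sum_{n\le N}\rho_{n,v}\ll D\ell$, and
$\rho_{n,v}\le D\theta_v$ whenever $p\nmid n$.
\end{lemma}

\begin{proof}
M\"obius inversion of \eqref{logrel} gives
\begin{equation}\label{prim}
 \sum_jm_j\sum_{\ord\zeta=n}w_v(\lambda_j/\zeta)=\varphi(n)A_v,
 \qquad 1\le n\le N.
\end{equation}
By \eqref{range}, there are more than $D+1$ primes in $(N/2,N]$.

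Let $v$ be infinite. By Lemma~\ref{facts}(3), the left side of \eqref{prim}
is $\sum_{j\in I_{n,v}}m_jE_v(\lambda_j)+O(D\tau(n)\ell)$. Taking for $n$ a
prime in $(N/2,N]$ with $I_{n,v}$ empty, we get the bound for $A_v$. The
bound for $\rho_{n,v}$ follows.

Let $v$ lie over $p$. Take a prime $n\le N$, different from $p$, which is
not the order of the reduction of any $v$-unit $\lambda_j$. Then
\eqref{prim} shows that $A_v=0$. Hence, for all $n\le N$,
\[
 \rho_{n,v}\le\sum_j|m_j|\sum_{\ord\zeta=n}\kappa_v(\lambda_j/\zeta).
\]
If $p\nmid n$, the inner sum has at most one nonzero term, so it is at most
$\theta_v$. In general, let $p^i$ be the largest power of $p$ not exceeding
$N$. The $\zeta$ of order at most $N$ with $w_v(\lambda_j/\zeta)>0$ lie in
one coset of the group of $p^i$-th roots of unity. If $\zeta_0$ is the
element of that coset nearest to $\lambda_j$, then
$w_v(\lambda_j/\zeta)\le w_v(\zeta_0/\zeta)$. The sum of
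$w_v(\zeta_0/\zeta)$ over the rest of the coset is $\log p^i\le\ell$. So
$\sum_n\rho_{n,v}\le D(\theta_v+\ell)\ll D\ell$.
\end{proof}

\begin{proposition}\label{height}
Let $s$ be the number of the $\lambda_j$ that are not roots of unity. Then
\[
 S:=\sum_j|m_j|\sqrt{h(\lambda_j)}\lesssim sD^{3/2}/N.
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{invert} to these $s$ numbers, with
$c_j=m_j\sqrt{h(\lambda_j)}$. Let $\alpha$ be algebraic and not a root of
unity, and write $h=h(\alpha)$. Call $j$ near or far according as
$\lambda_j$ is near or far from $\alpha$.

Fix a place $v$ with $E=E_v(\alpha)>0$, and write $E_j=E_v(\lambda_j)$.
Call $n$ \emph{admissible} if $I_{n,v}$ is nonempty and
$\lcm(n,\ord\zeta_v(\alpha))\le N$. Then $P_{J,v}(\alpha,\lambda_j)$ equals
$\min(JE,E_j)$ if $j\in I_{n,v}$ for an admissible $n$, and is zero
otherwise. For admissible $n$, put
\[
 X_n=\Bigl|\sum_{j\in I_{n,v},\ j\text{ near}}m_j\min(E,E_j)\Bigr|.
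\]
Let $\sigma_{j,v}$ be the numbers given by Lemma~\ref{near}(1) for the pair
$(\alpha,\lambda_j)$. Then
\[
 X_n\le\rho_{n,v}+\sum_{j\in I_{n,v},\ j\text{ near}}|m_j|\sigma_{j,v}
 +\sum_{j\in I_{n,v},\ j\text{ far}}|m_j|E_j.
\]
Since also $X_n\le DE$, this remains true when each $E_j$ in the last sum is
replaced by $\min(DE,E_j)=P_{D,v}(\alpha,\lambda_j)$.

We sum over the admissible $n$, of which there are at most $D$, and
integrate over $v$. By Lemma~\ref{local}, the terms $\rho_{n,v}$ with $v$
infinite, or with $v$ over a prime not dividing $n$, contribute $\Ot(D^2)$.
If $v$ lies over a prime dividing an admissible $n$, then
$v\in\mathcal B(\alpha)$. So by Lemmas~\ref{local} and~\ref{mass}(2), the
other $\rho_{n,v}$ contribute $\Ot(DN\sqrt h+D)$. The $\sigma_{j,v}$
contribute $O(D\ell)$. For the far terms we use Proposition~\ref{far} with
$J=D$. Altogether,
\[
 \sum_{j\text{ near}}m_jP_1(\alpha,\lambda_j)
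 \lesssim N^{3/2}\sqrt{Dh}\,S+DN\sqrt h+D^2.
\]
The left side is evaluated by Lemma~\ref{near}(2). The far indices in
$y(\alpha)$ have $\partial(\alpha,\lambda_j)>N^2$, so they contribute at
most $S/N$ to it. Dividing by $N^2\sqrt h$, we get
\[
 y(\alpha)\lesssim\sqrt{D/N}\,S+\frac DN+\frac{D^2}{N^2\sqrt h}.
\]
On the other hand $h(\lambda_j)/\partial(\alpha,\lambda_j)\le h$, so
$|y(\alpha)|\le D\sqrt h$. Use the first bound when $h\ge D/N^2$ and the
second otherwise. This gives $Y\lesssim\sqrt{D/N}\,S+D^{3/2}/N$, and
Lemma~\ref{invert} yields
\[
 S\lesssim s\sqrt{D/N}\,S+sD^{3/2}/N.
\]
By \eqref{range}, $s\sqrt{D/N}\le N^{-\eta/2}$. So the first term on the
right can be absorbed on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relation}]
Put $T=\lceil DN^{\eta/4}\rceil$. By \eqref{range}, $4DT^2\le N$ for large
$N$.

Suppose first that $s\ge1$. Let $\lambda_1$ have the least height among the
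$\lambda_j$ that are not roots of unity, and put
$H_j=\max(h(\lambda_j),h(\lambda_1))$. Since
$\sqrt{h(\lambda_1)}\le S/s$, Proposition~\ref{height} gives
\[
 \sum_j|m_j|\sqrt{TH_j}\le\sqrt T\,(S+DS/s)
 \lesssim\sqrt T\,D^{5/2}/N\ll N^{-\eta/2}.
\]
In particular, Lemma~\ref{corr} applies to each pair
$(\beta,\gamma)=(\lambda_j,\lambda_1)$. Multiply \eqref{logrel} by
$2\cos(n\arg\lambda_1)$ and apply $\mathbb E\int_\infty$. Using the bound
for $A_v$ in Lemma~\ref{local}, we obtain
\[
 \sum_jm_j\sum_{\substack{0<|k|\le T^2\\ \lambda_j^k=\lambda_1}}\frac1{|k|}
 \ll\sum_j|m_j|\sqrt{TH_j}+\frac{D\ell^2}T+\frac{TD\ell}N
 \lesssim N^{-\eta/4}.
\]
By the choice of $\lambda_1$, an equation $\lambda_j^k=\lambda_1$ forces
$|k|=1$, and hence $j=k=1$. So the left side is the nonzero integer $m_1$.
This is a contradiction for large $N$.

Suppose now that all the $\lambda_j$ are roots of unity. We use a truncated
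M\"obius inversion, as Kedlaya does in \cite{kedlaya}. Each $\lambda_j$ has
order greater than $4DT^2$. So there is at most one integer $b_j$ with
$|b_j|\le2DT^2$ and $\lambda_j^{b_j}=\lambda_1$, and it is nonzero. The
sums below run over those $j$ for which $b_j$ exists. For $1\le u\le2D$,
repeat the preceding computation with \eqref{logrel} at the index $un$,
taking $\beta=\lambda_j^u$ and $H=0$. This gives
\[
 \sum_{j:\ u\mid b_j}\frac{m_ju}{|b_j|}\lesssim N^{-\eta/4},
\]
since the terms with $|b_j|>uT^2$ contribute at most $D/T^2$. Multiplying
by $\mu(u)/u$ and summing over $u$, we get
\[
 \sum_j\frac{m_j}{|b_j|}\sum_{u\mid b_j,\ u\le2D}\mu(u)\lesssim N^{-\eta/4}.
\]
The term $j=1$ is $m_1$. For $j\ne1$ we have $|b_j|>1$, so the inner sum is
bounded by the number of divisors of $|b_j|$ exceeding $2D$. This number is
less than $|b_j|/(2D)$. Hence $|m_1|\le\frac12+\Ot(N^{-\eta/4})$, again a
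contradiction.
\end{proof}

\section{Cyclic Resultants}

It remains to prove the two theorems on polynomials.

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=\lfloor C_\varepsilon d^{3+\varepsilon}\rfloor$, where
$C_\varepsilon\ge2$. No root of $fg$ is a root of unity of order at most
$N$. In particular, $\pm1$ are not roots. For each pair
$\{\lambda,\lambda^{-1}\}\subset K^*$, let $m$ be the number of roots of
$f$ in the pair minus the number of roots of $g$ in it, counted with
multiplicity. Choose a representative $\lambda_j$ of each pair with
$m=m_j\ne0$. Then $\sum|m_j|\le2d$. In view of
\begin{equation}\label{flip}
 \lambda^{-n}-1=-\lambda^{-n}(\lambda^n-1),
\end{equation}
the equations $r_n(f)=r_n(g)$ take the form \eqref{rel}. If $C_\varepsilon$
is large enough, Theorem~\ref{relation} shows that the family $(\lambda_j)$
is empty.

So the nonzero roots of $g$ are obtained from those of $f$ by inverting a
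subfamily $V$. By \eqref{flip}, there are $c\in K^*$ and a sign $\epsilon$
such that $r_n(g)=\epsilon c^nr_n(f)$ for all $n$. The cases $n=1,2$ give
$c=\epsilon=1$, which proves the first assertion.

In case (1), neither polynomial vanishes at $0$, and in each of them
$\lambda$ and $\lambda^{-1}$ have equal multiplicity. So $f$ and $g$ have
the same roots, and $r_1(f)=r_1(g)$ shows that their leading coefficients
agree. In case (2) we have $c=\prod_{\lambda\in V}\lambda^{-1}$. So $V$ is
empty and $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recip}(1)]
The polynomials that are not determined form a constructible set defined
over $\Q$. So it is enough to take $K=\C$ and to find a nonempty Euclidean
open set of polynomials that are determined.

Let $d=2k$, and write $f(x)=x^kF(x+1/x)$ with $F$ monic of degree $k$. The
sets $Y_n=\{\zeta+\zeta^{-1}:\ord\zeta=n\}$ are pairwise disjoint. Put
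$\pi_n(F)=\prod_{y\in Y_n}F(y)$. Since $r_n(f)=\prod_{\zeta^n=1}f(\zeta)$,
nonzero values of $r_1,\dots,r_{k+1}$ determine $\pi_1$ exactly, and each
of $\pi_2,\dots,\pi_{k+1}$ up to sign.

Consider the map $\pi=(\pi_2,\dots,\pi_{k+1}):\C^k\to\C^k$. The fibre
$\pi^{-1}(0)$ is finite: it consists of the polynomials with one root $y_n$
in each of $Y_2,\dots,Y_{k+1}$. If $\pi(F)$ is small, then $F$ has a root
close to each of these $k$ sets, so $F$ is close to the fibre. On the
fibre, $\pi_1=\prod(2-y_n)$ attains its minimum only at the polynomial
$F_0$ with $y_n=2\cos(2\pi/n)$. Consequently, if $F$ tends to $F_0$ and $G$
has the same nonzero resultants $r_1,\dots,r_{k+1}$, then $G$ tends to
$F_0$ as well.

Near $F_0$ the roots $y_n$ are local coordinates, and $\pi_n$ is a unit
times $y_n-2\cos(2\pi/n)$. So $t=\pi(F)$ is also a system of local
coordinates. In it $\pi_1=\phi(t)$, where every first partial derivative of
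$\phi$ is nonzero at $0$. The coordinates of $G$ are $\epsilon t$ for some
diagonal matrix of signs $\epsilon$, and $\phi(\epsilon t)=\phi(t)$. If
$\epsilon$ is not the identity, this equation defines a proper analytic
subset. Away from these subsets and the coordinate hyperplanes, every $F$
close to $F_0$ is determined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recip}(2)]
We may assume $d=p+3$, since both polynomials can be multiplied by a power
of $x^2-3x+1$. Let $p=2k+1$ and $\zeta=\exp(2\pi i/p)$. Let
$z_1,\dots,z_{k+1}$ be small nonzero numbers with elementary symmetric
functions $\sigma_1,\dots,\sigma_{k+1}$. We take for $f$ and $g$ the monic
polynomials whose roots are the following numbers and their inverses:
\[
 f:\ \ \zeta e^{y_1},\dots,\zeta^ke^{y_k},\ \sigma_{k+1},\ e^t;
 \qquad g:\ \ z_1,\dots,z_{k+1},\ e^{ct}.
\]
Put $\rho_n(z)=2-z^n-z^{-n}=-z^{-n}(1-z^n)^2$. Then
\[
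 \frac{r_n(f)}{r_n(g)}=(-1)^k\prod_{a=1}^k\rho_n(\zeta^ae^{y_a})\cdot
 \frac{(1-\sigma_{k+1}^n)^2}{\prod_j(1-z_j^n)^2}\cdot
 \frac{\sinh^2(nt/2)}{\sinh^2(nct/2)}.
\]
Choose $c_0$ with $c_0^2=(-1)^kp$. The right side is holomorphic in
$(y,\sigma,t,c)$ near $(0,0,0,c_0)$. For $1\le n\le2k$ it equals $1$ at
this point, because $\prod_a\rho_n(\zeta^a)=p$. With $\sigma_{k+1}$ and $t$
held at $0$, its logarithmic differential there is
\[
 n\sum_{a=1}^k\frac{\zeta^{an}+1}{\zeta^{an}-1}\,dy_a
 -2n\sum_{j\le k,\ n\mid j}(-1)^j\,d\sigma_j-\frac2{c_0}\,dc.
\]

For $n\le k$ the coefficients of the $d\sigma_j$ form an invertible
triangular matrix, and for $n>k$ they vanish. The matrix
\[
 M=\Bigl(\frac{\zeta^{an}+1}{\zeta^{an}-1}\Bigr)_{k<n\le2k,\ 1\le a\le k}
\]
is also invertible. Indeed, its entries are $-i\cot(\pi an/p)$, and each of
the $k$ odd characters $\chi$ modulo $p$ satisfies the classical identity
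\[
 \sum_{a=1}^k\chi(a)\cot(\pi an/p)=\frac p\pi L(1,\chi)\,\overline\chi(n),
\]
where $L(1,\chi)\ne0$ by Dirichlet's theorem. By the implicit function
theorem, the $2k$ equations $r_n(f)/r_n(g)=1$ can be solved for
$y_1,\dots,y_k$ and $\sigma_1,\dots,\sigma_k$ as holomorphic functions of
$(\sigma_{k+1},t,c)$ near $(0,0,c_0)$.

We claim that no $y_a$ is constant. At the base point the derivative of $y$
with respect to $c$ is $2u/c_0$, where $Mu=(1/n)_{k<n\le2k}$. Extend
$a\mapsto u_a$ to an odd function on $(\Z/p\Z)^*$. The right side of this
linear system is rational and its solution is unique. So the automorphism
$\zeta\mapsto\zeta^b$ of $\Q(\zeta)$ sends $u_a$ to $u_{ab}$. Since
$u\ne0$, every $u_a$ is nonzero, which proves the claim.

Avoiding countably many proper analytic subsets, we can therefore choose
$(\sigma_{k+1},t,c)$ close to $(0,0,c_0)$ so that $\sigma_{k+1}\ne0$ and
none of $y_1,\dots,y_k,t,ct$ lies in $2\pi i\Q$. Then $f$ and $g$ vanish at
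no root of unity. They are distinct, because $f$ has a root close to
$\zeta$ and $g$ does not.
\end{proof}

\section{Examples}

The first example is a small integer counterexample to
Conjecture~\ref{SZ} in the form without genericity.

\begin{example}
The polynomials
\[
 f(x)=x^6+x^5+2x^4-2x^3+2x^2+x+1,\qquad g(x)=f(-x)
\]
both have $(r_1,r_2,r_3,r_4)=(6,36,54,576)$. Here $f(x)=x^3F(x+1/x)$ with
$F(y)=y^3+y^2-y-4$. This cubic is irreducible over $\Q$ and has nonreal
roots, so no cyclic resultant of $f$ or $g$ vanishes.
\end{example}

The second shows that Theorem~\ref{main} has no subexponential analogue
once resultants are allowed to vanish.

\begin{example}\label{zeros}
Let $d=k+1\ge3$, let $\omega$ be a root of unity of order $2^k-1$, and put
\[
 f(x)=(x+1)\prod_{j=0}^{k-1}\bigl(x+\omega^{2^j}\bigr),\qquad
 g(x)=(x+1)x^k.
\]
For even $n$ both resultants vanish. For odd $n$ their ratio is
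$\prod_{j<k}(1+\omega^{n2^j})$. This product telescopes to $1$ if
$\omega^n\ne1$, and equals $2^k$ if $\omega^n=1$. So the first $2^{d-1}-2$
cyclic resultants of $f$ and $g$ agree, and the next ones differ.
\end{example}

\end{document}
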